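\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\begin{document}

\title{A Simpler Structure for Dynamic Range Selection\\ in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  A range selection query on a planar point set asks for the $k$-th
  smallest $y$-coordinate among the points in a given $x$-range.  He,
  Munro and Nicholson proved that a dynamic set of $n$ points with
  real coordinates can be kept in linear space so that queries take
  $O((\lg n/\lg\lg n)^2)$ time, and updates take the same time in the
  amortized sense.  We give a short, self-contained proof of their
  theorem.  Our queries are guided by estimates obtained by ignoring
  the short pieces of the query range, and our secondary trees are
  kept balanced by rebuilding.  As a result, we need no succinct
  dynamic strings, no searchable partial sums, and no matrices cut
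  into overlapping bit sections.
\end{abstract}

\section{Introduction}

Finding the $k$-th smallest of a collection of numbers is one of the
oldest problems in the analysis of algorithms.  We consider the
version in which a query cuts the collection out of a changing set $S$
of $n$ points in the plane.  A \emph{range selection query} consists
of an interval $[x_1,x_2]$ and an integer $k>0$.  Its answer is the
$k$-th smallest $y$-coordinate, counted with multiplicity, among the
points $(x,y)\in S$ with $x_1\le x\le x_2$.  The \emph{dynamic range
  selection problem} is to answer such queries while points are
inserted into and deleted from $S$.  Range medians are a special case.

He, Munro and Nicholson~\cite{HMN11} solved this problem in linear
space with $O((\lg n/\lg\lg n)^2)$ time per operation, where $\lg$
denotes $\log_2$.  Their solution combines several intricate data
structures.  The purpose of this paper is to reach the same bounds by
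elementary means.

\subsection{Previous Work}

\paragraph{Static Case:}
Range medians were introduced by Krizanc et al.~\cite{KMS05}.  Gfeller
and Sanders~\cite{GS09} and Gagie et al.~\cite{GPT09} obtained
$O(\lg n)$ query time in linear space by descending a tree built on
the $y$-coordinates.  Brodal et al.~\cite{BJ09,BGJS11} raised the
degree of this tree and reduced the time to $O(\lg n/\lg\lg n)$.
J{\o}rgensen and Larsen~\cite{JL11} showed that this is optimal for
near-linear space.

\paragraph{Dynamic Case:}
The structure of Gfeller and Sanders~\cite{GS09} takes $O(n\lg n)$
space and $O(\lg^2 n)$ time per operation.  That of Brodal et
al.~\cite{BGJS11} takes $O(n\lg n/\lg\lg n)$ space and
$O((\lg n/\lg\lg n)^2)$ time, and He et al.~\cite{HMN11} reduced its
space to $O(n)$.  All of these update bounds are amortized.  He, Munro
and Zhou~\cite{HMZ18} later obtained matching bounds for path queries
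in dynamic trees, a more general setting.  Larsen et al.~\cite{LWY18}
proved a lower bound of $\tilde\Omega(\lg^{3/2}n)$ on the query time
when updates take polylogarithmic time in the worst case.

The proof in~\cite{HMN11} is the simplest one known to us for the
linear space bound.  It places a weight balanced B-tree, called a
ranking tree, inside each node of a tree on the $y$-coordinates.
Every internal node of a ranking tree holds a searchable partial sums
structure~\cite{RRR01} and the matrix structure of~\cite{BGJS11}.  The
latter keeps a second copy of its counters cut into overlapping bit
sections, and a query adds these sections in parallel while
controlling the errors due to carries.  The leaves of the ranking
trees are shared with the succinct dynamic strings of He and
Munro~\cite{HM14}, which must support batched updates.

\subsection{Our Results}

In Section~\ref{sec:ds} we prove the main theorem of~\cite{HMN11},
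with the same bounds and in the same model (Theorem~\ref{thm:main}).
The only data structure that we import is a red-black tree with
subtree sizes~\cite{CLRS}.  Two observations account for the
simplification.

First, a query has no need to add many counters in parallel.  A range
breaks into $O(\lg n/\lg\lg n)$ canonical pieces, but
$O(\sqrt{\lg n})$ of them cover all but a $2^{-\Omega(\sqrt{\lg n})}$
fraction of it.  There is time to add the counters of these few pieces
one by one, and the resulting estimates suffice to guide an exact
search.

Second, a string packed into words can be rebuilt in much less than
constant time per symbol.  We can therefore afford to rebuild a
subtree of a ranking tree whenever its children may have drifted
slightly from equal size.  This one rule handles both insertions and
deletions, and it lets us find the child containing a position by a
division.  The ranking tree then serves as the dynamic string as well.

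The remaining ideas are not ours.  The main tree, its strings, and the
rewriting of these strings after a split follow~\cite{HMN11}, with the
balance condition of Arge and Vitter~\cite{AV03}.  The plan of
estimating, testing the two extreme candidates, and charging a failure
to a drop in the size of the problem is due to Brodal et
al.~\cite{BJ09,BGJS11}; we change the source of the estimates.  Wei
and Yi~\cite{WY11} used the geometric decay of canonical pieces for
approximate summary queries.  Holding recent changes to counters in
one word goes back to Dietz~\cite{D89} (see also~\cite{RRR01,PD06}),
and partial and global rebuilding are treated by
Overmars~\cite{O83}.

\section{Linear Space Data Structure\label{sec:ds}}

We work on a word-RAM with $\Omega(\lg n)$-bit words.  A coordinate
occupies $O(1)$ words, and we only copy and compare coordinates, in
constant time.  Ties in either coordinate are broken by the other.

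Time is divided into \emph{phases}.  From now on, $n$ is the size of
$S$ at the start of the current phase.  The phase begins by building
everything afresh and lasts for $\lfloor n/2\rfloor$ updates, so
$|S|=\Theta(n)$ throughout.  We assume that $n$ exceeds a suitable
constant; otherwise $S$ is kept in a list and the phase lasts for one
update.  Let
\[
  m=\lceil \lg n/\lg\lg n\rceil,\qquad
  f=\lceil \lg^{1/4}n\rceil,\qquad \sigma=4f .
\]
Then $f\ge4$, $f^3\le m$, and $\log_{f/2}(2n)=O(m)$.  Our goal is
$O(m^2)$ time per operation.

The \emph{main tree} $T$ has one leaf for each point that has belonged
to $S$ during the phase, so it has at most $2n$ leaves.  They are
sorted by $y$-coordinate.  A leaf is \emph{live} if its point is
currently in $S$, and \emph{dead} otherwise.  The leaves have height
$0$ and the root has height $H=\lceil\log_f(2n)\rceil=O(m)$.  The
\emph{weight} of a node is the number of leaves, live or dead, in its
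subtree.  We maintain the following invariant:
\begin{quote}
  A node at height $h$ has weight less than $4f^h$.  Unless it is the
  only node at that height, it has weight at least $f^h$.
\end{quote}
Hence a node has at most $\sigma$ children, and there are at most
$\max(1,2n/f^h)$ nodes at height $h$.  An internal node stores its
weight, its leftmost leaf, and a linked list of its children.

Each internal node $v$ also has a string $Y(v)$ over $[1..\sigma]$.
To form it, list the live points below $v$ by $x$-coordinate, and
replace each by the index of the child of $v$ that contains it.  Thus
\begin{equation}\label{eq:map}
  \text{the $i$-th occurrence of $c$ in $Y(v)$ stands for the $i$-th
    live point, in $x$-order, below child $c$.}
\end{equation}
The string $Y(v)$ is stored in a \emph{ranking tree}, described next.
Finally, we keep $S$ in a red-black tree $S_x$, ordered by
$x$-coordinate and augmented with subtree sizes.  It takes $O(n)$
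words, and supports updates and the computation of ranks in $O(\lg n)$
time~\cite[Chapter 14]{CLRS}.

\subsection{Ranking Trees by Partial Rebuilding\label{sec:rank}}

Let $Y$ be a string over $[1..\sigma]$ of length at most $2n$.

\paragraph{Packed Strings:}
We write a symbol in a field of $\lceil\lg(\sigma+1)\rceil$ bits, with
$0$ marking an unused field.  A \emph{chunk} consists of as many
fields as fit in $\frac12\lg n$ bits, which is $\Theta(m)$ fields.  A
\emph{packed string} is a linked list of chunks, all full except
possibly the last.  Using shifts and masks, one left-to-right pass can
concatenate packed strings, cut one into parts, or insert or delete a
symbol, in constant time per chunk read or written.

A global table gives, for every possible chunk and every $c$, the
number of fields with a value in $[1..c]$.  It has $O(\sigma\sqrt n)$
entries and is computed in $o(n)$ time.  By masking unwanted fields
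and consulting the table, we can count the symbols that are at most
$c$ in any interval of a packed string in constant time per chunk.

\paragraph{The Tree:}
Let $L=f^2m$.  The ranking tree for a string of length $s$ is built as
follows.  If $s\le L$, it is a leaf holding the packed string, in
$O(f^2)$ chunks.  Otherwise we cut the string after the positions
$\lfloor js/f\rfloor$, for $0<j<f$, and the trees for the $f$ parts
become the children of a new root.

We write $|u|$ for the current length of the substring represented by
a node $u$.  An internal node $u$ stores an array of pointers to its
children, the length $s_u$ that it had when it was built, and its
\emph{age} $a_u$, initially $0$.  It also stores the matrix
\[
  M_u[j,c]=\text{the number of symbols that are at most $c$ in the
    first $j$ children of $u$},
\]
for $0\le j\le f$ and $0\le c\le\sigma$.  The matrix takes $O(f^2)$
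words, and an entry can be read in constant time.  Its representation
is given in the proof of Lemma~\ref{lem:update}.

An update specifies a position and the symbol to be inserted or
deleted there.  We walk from the root towards that position; an
insertion at the very end goes to the last child.  At an internal node
$u$ with $a_u<s_u/(4f)$, we increment $a_u$, correct $M_u$, and move
on.  We stop at the first node that is a leaf or has
$a_u\ge s_u/(4f)$.  There we collect the substring of the node in
packed form, apply the update to it, and replace the subtree by one
newly built on the result.

\begin{lemma}\label{lem:shape}
  After any sequence of updates, a ranking tree has the following
  properties.
  \begin{enumerate}
  \item[(a)] If $u'$ is a child of $u$, then
    $|u|/(4f)\le|u'|\le 2|u|/f$.  In particular, lengths at least
    halve at each step down, and the height is $O(m)$.
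  \item[(b)] The child of $u$ containing the $i$-th symbol of $u$ can
    be found in $O(1)$ time.
  \item[(c)] A subtree representing $s$ symbols has $O(s/L)$ internal
    nodes and occupies $O(1+s/m)$ words.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $u$ be internal, and let $e_j=M_u[j,\sigma]$ be the total length
  of its first $j$ children.  Initially $e_j=\lfloor js_u/f\rfloor$,
  and $e_j$ changes by at most one for each increment of $a_u$.  Since
  $a_u<s_u/(4f)+1$ and $s_u/f>fm\ge24$, we have
  \begin{equation}\label{eq:drift}
    \left|e_j-\frac{js_u}{f}\right|\le\frac{s_u}{4f}+2\le\frac{s_u}{3f}.
  \end{equation}
  So each child has length between $s_u/(3f)$ and $5s_u/(3f)$, while
  $|u|=e_f$ is between $\frac{11}{12}s_u$ and $\frac{13}{12}s_u$.
  This gives (a).

  If $e_{j-1}<i\le e_j$, then~(\ref{eq:drift}) yields
  $if/s_u-\frac13\le j<if/s_u+\frac43$.  At most two values of $j$
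  remain to be tried, which gives (b).

  By (a), the nodes with lengths in an interval $[z,2z)$ represent
  disjoint substrings, so the subtree contains at most $s/z$ of them.
  Every internal node is longer than $L/2$.  Summing over
  $z=L/2,L,2L,\dots$ shows that there are at most $4s/L$ internal
  nodes.  These take $O(f^2s/L)=O(s/m)$ words.  There are at most
  $1+4fs/L$ leaves, each with at most one chunk that is not full, so
  the leaves take $O(1+s/m)$ words.  \qed
\end{proof}

\begin{lemma}\label{lem:update}
  A packed string of length $s$ can be converted to a ranking tree, or
  collected from one, in $O(f(1+s/m))$ time.  Starting from a newly
  built tree, updates take $O(m)$ amortized time.
\end{lemma}

\begin{proof}
  To collect the string, concatenate the leaves.  To build a tree,
  first create its nodes, as its shape depends only on $s$, and deal
  the string out to the leaves in one pass.  For each leaf and each
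  $c$, count the symbols that are at most $c$, in $O(f)$ time per
  chunk altogether.  Then fill in the matrices from the bottom up, in
  $O(f^2)$ time each.  Lemma~\ref{lem:shape}(c) gives the stated time.

  We store $M_u$ as $B+D^+-D^-$.  Here $B$ is an ordinary array, while
  $D^+$ and $D^-$ count recent insertions and deletions and have
  entries in $[0..f^2]$.  Each of $D^+$ and $D^-$ takes
  $O(f^2\lg f)=o(\lg n)$ bits and is packed in one word.  Inserting
  (deleting) a symbol $c$ in child $j$ adds one to the entries
  $[j',c']$ of $D^+$ (of $D^-$) with $j'\ge j$ and $c'\ge c$.  This is
  a single addition of one of $O(f^2)$ precomputed words.  Whenever
  $a_u$ becomes a multiple of $f^2$, we add $D^+-D^-$ to $B$ and clear
  both words, in $O(f^2)$ time.  So correcting a matrix takes $O(1)$
  amortized time, and the walk takes $O(m)$.

  If the walk stops at a leaf, rebuilding costs $O(f^3)=O(m)$.  If it
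  stops at an internal node $u$, rebuilding costs $O(fs_u/m)$.  This
  is $O(f^2/m)=O(1)$ for each of the at least $s_u/(4f)$ increments of
  $a_u$.  No increment is charged twice, since $u$ is discarded, and
  an update makes $O(m)$ increments.  \qed
\end{proof}

\subsection{Answering Queries\label{sec:query}}

We first solve the selection problem within one string.  Fix a
nonempty range $Y[l..r]$ of length $N$, and let $C(c)$ be the number
of its symbols that are at most $c$.

\begin{lemma}\label{lem:count}
  Given $l$ and $r$, each of the following can be computed in $O(m)$
  time:
  \begin{enumerate}
  \item[(a)] the value $C(c)$, for any one $c\in[0..\sigma]$;
  \item[(b)] integers $A(1),\dots,A(\sigma)$ and $U$ such that
    $2U\le N/2^{f^2/2}$ and $A(c)\le C(c)\le A(c)+U$ for all $c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We partition the range into \emph{pieces}, starting at the root of
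  the ranking tree.  At an internal node, the children lying wholly
  inside the range, if there are any, together form one piece.  We
  then visit each child that meets the range without lying inside it.
  At a leaf, the part of the range in the leaf is a piece.  Every
  visited node contains position $l$ or $r$, so the visited nodes lie
  on two root-to-leaf paths.  By Lemma~\ref{lem:shape}, there are
  $O(m)$ pieces, and we find them and their lengths in $O(m)$ time.

  A piece made of children $j+1,\dots,j'$ of $u$ contributes
  $M_u[j',c]-M_u[j,c]$ to $C(c)$.  At most two pieces come from
  leaves, and their contributions are found by scanning $O(f^2)$
  chunks.  Adding all contributions gives (a).

  For (b), call a piece \emph{long} if its length exceeds $N/2^{f^2}$.
  Let $A(c)$ be the contribution of the long pieces to $C(c)$, and let
  $U$ be the total length of the other pieces.  Then
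  $A(c)\le C(c)\le A(c)+U$.  Also $2U=O(mN/2^{f^2})$, which is at most
  $N/2^{f^2/2}$ because $m=O(f^4)$ and $n$ is large.

  Suppose that an internal node $u$ yields a long piece.  This piece
  lies within $u$, and it contains a child of $u$ but has length at
  most $N$.  By Lemma~\ref{lem:shape}(a),
  \[
    N/2^{f^2}<|u|\le 4fN .
  \]
  Lengths at least halve along a path, so each of the two paths has
  $O(f^2)$ such nodes.  Hence one value $A(c)$ takes $O(f^2)$ time,
  including the leaves, and all $\sigma$ values take $O(f^3)=O(m)$
  time.  \qed
\end{proof}

The estimates single out two candidates for the $k$-th smallest
symbol.  If both are wrong, then the right symbol is rare in the
range.

\begin{lemma}\label{lem:branch}
  Let $1\le k\le N$, let $\tau$ be the $k$-th smallest symbol of
  $Y[l..r]$, and let $N'$ be its number of occurrences there.  We can
  find $\tau$ in $O(fm)$ time.  Moreover, the time is $O(m)$ unless
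  $N'\le N/2^{f^2/2}$.
\end{lemma}

\begin{proof}
  The symbol $\tau$ is the unique $c$ with $C(c-1)<k\le C(c)$, so a
  candidate can be tested in $O(m)$ time.  Compute $A$ and $U$ by
  Lemma~\ref{lem:count}(b).  Let $\alpha$ be the least symbol with
  $A(\alpha)+U\ge k$.  Let $\beta$ be the least symbol with
  $A(\beta)\ge k$, or $\sigma$ if there is none.  Since
  $A(\tau)+U\ge C(\tau)\ge k$ and $C(\beta)\ge k$, we have
  $\alpha\le\tau\le\beta$.  Test $\alpha$ and $\beta$.  If both fail,
  test all $\sigma$ symbols, in $O(fm)$ time.  In that case
  $\alpha<\tau<\beta$, so
  \[
    C(\tau-1)\ge A(\alpha)\ge k-U
    \qquad\text{and}\qquad
    C(\tau)\le A(\tau)+U<k+U .
  \]
  Therefore $N'=C(\tau)-C(\tau-1)<2U\le N/2^{f^2/2}$.  \qed
\end{proof}

\paragraph{Descending the Main Tree:}
Given $[x_1,x_2]$ and $k$, we use $S_x$ to find the ranks $l,\dots,r$
of the points in the $x$-range.  If there are fewer than $k$ such
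points, we report this.  Otherwise we descend from the root of $T$.
At a node $v$, the range $Y(v)[l..r]$ represents the live points below
$v$ in the $x$-range, and we seek the $k$-th lowest of them.  The
children of $v$ are in $y$-order, so this point lies below the child
$\tau$ given by Lemma~\ref{lem:branch}.

Let $\rho(i)$ be the number of occurrences of $\tau$ in $Y(v)[1..i]$.
It is the difference of two counts from Lemma~\ref{lem:count}(a).
By~(\ref{eq:map}), we may continue at child $\tau$ with
\[
  l\leftarrow\rho(l-1)+1,\qquad r\leftarrow\rho(r),\qquad
  k\leftarrow k-C(\tau-1).
\]
The leaf that we reach holds the answer.

\begin{lemma}\label{lem:query}
  A range selection query takes $O(m^2)$ time in the worst case.
\end{lemma}

\begin{proof}
  Each step of the descent replaces the length $N$ of the range by
  $N'$.  This length starts at no more than $2n$, never increases, and
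  stays at least $1$.  So at most $2\lg(2n)/f^2=O(f^2)$ steps have
  $N'\le N/2^{f^2/2}$.  These steps cost $O(fm)$ each, and the others
  cost $O(m)$ each.  The total is
  $O(\lg n+f^3m+Hm)=O(m^2)$.  \qed
\end{proof}

\subsection{Handling Updates\label{sec:update}}

To insert or delete a point $p$, we first search for it in $T$.  At
each node we compare $p$ with the leftmost leaves of the children,
which takes $O(fH)$ time in all.  If $p$ is being inserted and has no
leaf, we add a dead leaf for it.  It then remains to change the status
of the leaf of $p$.

\paragraph{Adding a Dead Leaf:}
Suppose the new leaf becomes child $j$ of a node $v$ at height $1$.
We increase by one the symbols of $Y(v)$ that are at least $j$, and
rebuild its ranking tree, in $O(f)$ time.  We correct the weights and
leftmost leaves along the path.  Then we go up the path and split each
node whose weight has reached $4f^h$, where $h$ is its height.  The
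root is never split, as its weight is at most $2n\le f^H$.

Let $u$ be the node to be split.  Its children have weights less than
$4f^{h-1}\le f^h$.  Choose the least $d$ such that the first $d$
children have total weight at least $f^h$; this total is less than
$2f^h$.  We replace $u$ by a node $u'$ with these children and a node
$u''$ with the rest.  Both have weight in $[f^h,3f^h]$, as the
invariant requires.  Even during this process, no weight exceeds its
limit $4f^h$ and the lower bounds on weights hold, so no node has more
than $\sigma$ children.

A split affects three strings.  The symbols of $Y(u)$ that are at most
$d$ form $Y(u')$, and the others, decreased by $d$, form $Y(u'')$.
Now let $u$ have been child $j$ of its parent $v$.  In $Y(v)$ we
increase by one every symbol greater than $j$.  Following
(\ref{eq:map}), we also increase the $i$-th occurrence of $j$ whenever
$Y(u)[i]>d$.  All these strings have length at most $4f^{h+1}$.  We
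unpack them, rewrite them symbol by symbol, and build new ranking
trees.  By Lemma~\ref{lem:update}, the split takes $O(f^{h+1})$ time.

\paragraph{Changing the Status of a Leaf:}
Using $S_x$, we find the rank $i$ of $p$ in the $x$-order of
$S\cup\{p\}$, and we update $S_x$.  We then follow the path from the
root of $T$ to $p$.  Where the path goes from $v$ to its child $c$, we
insert or delete the symbol $c$ at position $i$ of $Y(v)$.  We then
replace $i$ by one plus the number of occurrences of $c$ in
$Y(v)[1..i-1]$, which by~(\ref{eq:map}) is the position of $p$ in the
child.  By Lemmas~\ref{lem:update} and~\ref{lem:count}(a), the whole
path takes $O(Hm)=O(m^2)$ amortized time.

\paragraph{Starting a Phase:}
We copy out the $n$ points, discard the old structure, and compute the
global tables.  We let $T$ be a path of $H$ internal nodes with no
leaves and with empty strings, and we insert the points one at a time.

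\begin{theorem}\label{thm:main}
  A dynamic set of $n$ points in the plane with real coordinates can
  be stored in $O(n)$ words so that range selection queries take
  $O((\lg n/\lg\lg n)^2)$ worst-case time, and insertions and
  deletions take $O((\lg n/\lg\lg n)^2)$ amortized time.
\end{theorem}

\begin{proof}
  Lemma~\ref{lem:query} gives the query time.

  For the space, $T$ has $O(n)$ nodes, and the strings at any one
  height have total length $|S|\le2n$.  By Lemma~\ref{lem:shape}(c),
  the ranking trees take $O(n+Hn/m)=O(n)$ words together.  The tree
  $S_x$, the tables, and a scratch array for rebuilding take $O(n)$
  more.  Apart from the tables and this array, everything consists of
  records of two sizes: $O(f^2)$ words for the internal nodes of
  ranking trees, and $O(1)$ words for the rest.  One free list per
  size therefore suffices to manage memory within $O(n)$ words.

  For the update time, a phase performs at most $2n$ updates,
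  including its initial insertions.  Apart from splits, they cost
  $O(nm^2)$ in total.  A split at height $h$ adds a node at that
  height, and no node is otherwise removed during the phase, so there
  are at most $2n/f^h$ such splits.  All splits together cost
  \[
    \sum_{h=1}^{H-1}\frac{2n}{f^h}\cdot O(f^{h+1})=O(nfH)=O(nm^2).
  \]
  Thus the phase spends $O(nm^2)$ time on rebuilding and updates.  We
  charge this to the $\Omega(n)$ updates of the preceding phase or, in
  the first phase, to the insertion of the initial points.  \qed
\end{proof}

\section{Concluding Remarks}

The structure also answers orthogonal range counting queries in
$O(m^2)$ time.  To count the points of an $x$-range below a given
$y$-coordinate, follow the search path for that coordinate in $T$.
Add $C(c-1)$ whenever the path takes child $c$, and check the final
leaf directly.

He et al.~\cite{HMN11} also give an entropy-compressed variant for
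arrays over a bounded universe.  We have not treated that separate
result, since our ranking trees lose a constant factor in space.  It
would be interesting to know whether it has an equally direct proof.

\end{document}
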